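\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{definition}[theorem]{Definition}

\title{Competitive Sequencing with Advice:\\ A Short Proof of the Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In contract scheduling and online bidding, an algorithm commits to an increasing sequence of values and is judged at a point unknown to it. Angelopoulos, Ars\'enio and Kamali [arXiv:2111.05281] determined the best consistency of an $r$-robust schedule with $k$ bits of {\em untrusted} advice, for every $r$ and $k$. Their lower bound merges the $2^k$ candidate schedules into one sequence, applies Gal's functional theorem to it, and controls its growth by solving a linear recurrence.

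We give a self-contained proof of less than a page that uses none of these steps. A telescoping sum bounds the fraction of the timeline, on a logarithmic scale, on which a {\em single} schedule performs well. Adding these fractions over the candidates gives the theorem. The same argument proves the lower bound of that paper for {\em noisy} advice, as well as its optimal trade-off for robust fault-tolerant scheduling.
\end{abstract}

\section{Introduction}

Competitive analysis~\cite{ST} measures how much an online algorithm loses by not knowing its input. Advice complexity asks how much of this loss can be recovered from a few bits of side information; see the survey~\cite{survey}. In its classical form, the model takes these bits to be correct.

The {\em untrusted advice} model~\cite{untrusted} drops this assumption and assigns two ratios to an algorithm. Its {\em consistency} is its ratio under correct advice, and its {\em robustness} is its ratio under the worst possible advice. The goal is to find the Pareto frontier of the two. This paper is about the proof that identifies the frontier for contract scheduling.

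\subsection{Online computation with erroneous advice}

Between correct and arbitrary advice lies the {\em noisy} model~\cite{AK21,AAK}. Here the $k$ bits are the responses to $k$ binary queries, and at most $H$ of them are wrong, for a known $H$. The {\em standard} version asks only for a good ratio under this promise. The {\em robust} version also asks for a ratio of at most $r$ when the promise is broken. Untrusted advice is the robust version with $H=0$.

\subsection{Competitive sequencing and known lower bounds}

A {\em contract algorithm} must be told its running time in advance. To make it interruptible, one runs it repeatedly with increasing running times, and answers an interruption with the longest completed run~\cite{RZ}. The {\em acceleration ratio} of such a schedule is the worst-case ratio between the interruption time and the length of this run. Without advice its optimal value is 4. Online bidding~\cite{CKNY} leads to the same optimization problem.

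Angelopoulos and Kamali~\cite{AK21} gave schedules with $k$ untrusted bits and proved them optimal for robustness 4. Angelopoulos, Ars\'enio and Kamali~\cite{AAK} proved optimality for every robustness $r\ge4$. Their proof has four parts:
\begin{enumerate}
\item an inequality for the sorted list of all contracts of all candidates, extending~\cite{LAH};
\item Gal's theorem~\cite{Gal}, which turns this inequality into a bound in terms of the growth rate of the list;
\item growth estimates for robust schedules, obtained by diagonalizing a linear recurrence;
\item a lemma that transfers these estimates to the sorted list.
\end{enumerate}
For noisy advice they add a reduction from a search game with lies~\cite{Rivest}, and a case analysis on the number of candidates. The later treatment of online bidding in~\cite{AK23} also relies on the sorted list, Gal's theorem and the search game.

Gal's theorem has been avoided in related problems. Kupavskii and Welzl~\cite{KW} view search with faulty robots as covering a ray several times by intervals. They normalize the cover and then track a product potential over all the robots. Krizanc~\cite{Krizanc} studies linear search with $k$ random bits. He merges the turning points of all strategies and analyzes the resulting recurrence directly. Neither argument accounts for a robustness constraint on each strategy.

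\subsection{Contributions}

We prove the Pareto lower bound of~\cite{AAK}, for all $k$ and $r$, by an argument that examines one schedule at a time (Section~\ref{sec:pareto}). No schedules are merged, no contracts are discarded, and no recurrence is solved. The idea is as follows. Suppose that a contract multiplies the elapsed time by $y$. On a logarithmic scale, it takes time $\ln y$ to run, and afterwards it guarantees ratio $c$ for time $\ln(c(1-1/y))$. If $p$ schedules are to cover the timeline, the second quantity must sometimes be about $1/p$ of the first, or more. This gives $c\ge y^{1+1/p}/(y-1)$, and robustness serves only to bound $y$.

Asking for a $q$-fold cover changes nothing but the exponent. Thus the lower bound of~\cite{AAK} for noisy advice (Section~\ref{sec:noisy}) and its fault-tolerance theorem (Section~\ref{sec:ft}) follow in a few lines each. These three results are due to~\cite{AAK}, and our contribution is the proof. We include the known matching schedules for completeness. We do not revisit the upper bound of~\cite{AAK} for noisy comparison queries.

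Several ingredients have precedents. The covering viewpoint is that of Kupavskii and Welzl~\cite{KW}, whose work is the closest to ours. Without the robustness constraint, the bound of Theorem~\ref{thm:cover} is the one they found, and our sum can be seen as a logarithmic form of their potential, split by schedule. The density $1/T$ is a classical hard distribution for randomized search and bidding. Basiak et al.~\cite{BBST} combine it with a robustness constraint to bound {\em expected} ratios, and both they and Kraakman et al.~\cite{KKLL} use robustness to limit the ratios of consecutive bids. Passing to the limit in ratios of consecutive partial sums, as we do in Lemma~\ref{lem:growth}, is a standard device; see~\cite[Lemma~3.4]{Krizanc}. The counting in Section~\ref{sec:noisy-lower} is Berlekamp's volume argument~\cite{Berlekamp,Rivest}. We prove every one of these steps in the form we need.

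\section{Preliminaries}
\label{sec:prelim}

A {\em schedule} is an increasing sequence $X=(x_i)_{i\ge0}$ of positive contract lengths. Contract $i$ completes at time $S_i=x_0+\dots+x_i$, and $S_i\to\infty$. For $i\ge1$, define the {\em growth factor} $y_i=S_i/S_{i-1}>1$, so that
\begin{equation}
x_i=(1-1/y_i)\,S_i. \label{eq:length}
\end{equation}
The longest contract completed by time $T\in[S_i,S_{i+1})$ has length $\ell(X,T)=x_i$. We set $\ell(X,T)=0$ for $T<S_0$. We say that $X$ {\em $c$-serves} $T$ if $T\le c\,\ell(X,T)$. As usual, interruptions that occur before any result is available are excluded. Our lower bounds use only large $T$, so they do not depend on how this is done.

A schedule is {\em $r$-robust} if it $r$-serves every $T\ge S_0$, or equivalently if $S_{i+1}\le rx_i$ for all $i\ge0$. For $r\ge4$, let $\zeta_{1,r}\le\zeta_{2,r}$ be the roots of $y^2-ry+r$. Thus $y^2/(y-1)\le r$ for $y\in[\zeta_{1,r},\zeta_{2,r}]$, and this interval contains 2. We write $r=\infty$ when there is no robustness requirement, and we set $\zeta_{2,\infty}=\infty$.

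An algorithm with $k$ advice bits runs a schedule $X_\sigma$ determined by the string $\sigma\in\{0,1\}^k$ that it receives. The bits may answer arbitrary, adaptively chosen, yes/no queries about $T$. This includes advice written by an oracle that knows $T$. The $X_\sigma$ need not be distinct, and an unused string may be assigned the 4-robust schedule $(2^i)_{i\ge0}$. The algorithm is {\em $r$-robust} if every $X_\sigma$ is. Its {\em consistency} is the least $c$ such that every $T$ is $c$-served by the schedule selected by the correct advice for $T$.

All our bounds are values of one function. For $\theta\in(0,1]$ and $z\in(1,\infty]$, let
\[
g_\theta(y)=\frac{y^{1+\theta}}{y-1}
\qquad\text{and}\qquad
C(\theta,z)=\min_{1<y\le z}g_\theta(y).
\]
The derivative of $\ln g_\theta$ is $\frac{\theta y-1-\theta}{y(y-1)}$, which gives the following.

\begin{property}
\label{prop:C}
The minimum is attained at $y=\min\{z,1+1/\theta\}$. In particular, $C$ is continuous.
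\end{property}

For finite $r$ and $z=\zeta_{2,r}$, the minimizer is at least $2\ge\zeta_{1,r}$. Substituting $y=x^p$, we get for integers $1\le q\le p$ that
\begin{equation}
C(q/p,\zeta_{2,r})=\min\left\{\frac{x^{p+q}}{x^p-1}\ :\ \zeta_{1,r}^{1/p}\le x\le\zeta_{2,r}^{1/p}\right\}. \label{eq:form}
\end{equation}

Last, the {\em logarithmic length} of a finite union $A$ of intervals of positive reals is $\int_A dT/T$. An interval $[a,b]$ has logarithmic length $\ln(b/a)$.

\section{Pareto-optimality with untrusted advice}
\label{sec:pareto}

The proof has three steps. Lemma~\ref{lem:share} bounds the share of the timeline that one schedule can serve, in terms of its growth factors. Lemma~\ref{lem:growth} bounds the growth factors of a robust schedule. Theorem~\ref{thm:cover} adds up the shares.

\begin{lemma}
\label{lem:share}
Let $X$ be a schedule with $c\le g_\theta(y_i)$ for all large $i$. Then the times in $[1,N]$ that $X$ $c$-serves have logarithmic length at most $\theta\ln N+O(1)$, as $N\to\infty$.
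\end{lemma}

\begin{proof}
Suppose that the hypothesis holds for all $i\ge m\ge1$. For such $i$, if $T\in[S_i,S_{i+1})$ is $c$-served, then by~\eqref{eq:length}
\[
S_i\le T\le c\,x_i=c\,(1-1/y_i)\,S_i\le y_i^{\theta}S_i.
\]
Hence the served times in $[S_i,S_{i+1})$ have logarithmic length at most $\theta\ln y_i=\theta(\ln S_i-\ln S_{i-1})$. The sum over all $i\ge m$ with $S_i\le N$ telescopes to at most $\theta(\ln N-\ln S_{m-1})$. The times in $[1,S_m)$ add a constant.
\end{proof}

\begin{lemma}
\label{lem:growth}
If $X$ is $r$-robust, with $4\le r<\infty$, then $\limsup_i y_i\le\zeta_{2,r}$.
\end{lemma}

\begin{proof}
Dividing $S_{i+1}\le rx_i$ by $S_i$ gives $y_{i+1}\le r(1-1/y_i)$. Therefore $\lambda=\limsup_i y_i$ lies in $[1,r]$. The right-hand side is continuous and increasing in $y_i$, so $\lambda\le r(1-1/\lambda)$. That is, $\lambda^2-r\lambda+r\le0$.
\end{proof}

\begin{theorem}
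\label{thm:cover}
Let $1\le q\le p$ and $r\in[4,\infty]$. Consider $p$ schedules, not necessarily distinct, each of which is $r$-robust. If every sufficiently large $T$ is $c$-served by at least $q$ of them, then $c\ge C(q/p,\zeta_{2,r})$.
\end{theorem}

\begin{proof}
Suppose that $c<C(q/p,\zeta_{2,r})$. By continuity, $c\le C(\theta,z)$ for some $\theta<q/p$ and some $z>\zeta_{2,r}$ (take $z=\infty$ if $r=\infty$). By Lemma~\ref{lem:growth}, each schedule has $y_i\le z$, and hence $c\le g_\theta(y_i)$, for all large $i$. Add the bound of Lemma~\ref{lem:share} over the $p$ schedules. Every large time is counted at least $q$ times, so
\[
q\ln N-O(1)\le p\,\theta\ln N+O(1).
\]
Since $p\theta<q$, this fails for large $N$.
\end{proof}

The main theorem~\cite[Theorem~5]{AAK} is the case of a single cover.

\begin{theorem}
\label{thm:pareto}
Let $r\ge4$ and $k\ge0$. The consistency of every $r$-robust algorithm with $k$ untrusted advice bits is at least
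\[
\min\left\{\frac{x^{2^k+1}}{x^{2^k}-1}\ :\ \zeta_{1,r}^{1/2^k}\le x\le\zeta_{2,r}^{1/2^k}\right\}.
\]
\end{theorem}

\begin{proof}
Let $c$ be the consistency. The $2^k$ schedules $X_\sigma$ are $r$-robust, and every large $T$ is $c$-served by one of them. Apply Theorem~\ref{thm:cover} with $p=2^k$ and $q=1$, and use~\eqref{eq:form}.
\end{proof}

This completes the lower bound. It is matched by the cyclic schedules of~\cite{BPZF,AK21}, whose analysis we recall in the form needed below.

\begin{definition}
For $b>1$ and an integer $p\ge1$, the family $\mathcal X_{b,p}$ consists of the $p$ schedules $(b^{j+ip})_{i\ge0}$, for $0\le j<p$.
\end{definition}

\begin{theorem}
\label{thm:cyclic}
Let $1\le q\le p$, $r\in[4,\infty]$ and $c=C(q/p,\zeta_{2,r})$. There is $b>1$ such that (i) all schedules in $\mathcal X_{b,p}$ are $r$-robust; and (ii) from the moment that $q$ of them have completed a contract, every $T$ is $c$-served by at least $q$ of them.
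\end{theorem}

\begin{proof}
Let $y=b^p=\min\{\zeta_{2,r},1+p/q\}$, so that $c=g_{q/p}(y)$. The contract of length $b^n$ completes at time
\[
t_n=\sum_{0\le i\le n/p}b^{n-ip}<b^n\,\frac{y}{y-1},
\]
and $t_{n+1}\ge b\,t_n$. Part (i) holds because $t_{n+p}/b^n<y^2/(y-1)\le r$. For (ii), let $T\in[t_n,t_{n+1})$ with $n\ge q-1$. The contracts $b^{n-q+1},\dots,b^n$ have completed by time $T$, and they belong to $q$ different schedules. Moreover, $T/b^{n-q+1}<b^q\,y/(y-1)=c$.
\end{proof}

Take $p=2^k$ and $q=1$, and let the advice name a schedule that serves $T$. This attains the bound of Theorem~\ref{thm:pareto}. The optimal consistency is therefore $y^{1+2^{-k}}/(y-1)$, where $y=\min\{\zeta_{2,r},2^k+1\}$.

\section{Scheduling with noisy advice}
\label{sec:noisy}

Suppose now that up to $H\le k$ responses may be wrong. An algorithm has {\em acceleration ratio} at most $c$ if the schedule it selects $c$-serves $T$ whenever there are at most $H$ wrong responses. We treat the standard model ($r=\infty$) and the robust model together. Let
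\[
V=\sum_{j=0}^H\binom kj\qquad\text{and}\qquad L=2^k/V.
\]

\subsection{Upper bound}

We record the usual reduction to error-free advice, since it shows when the lower bound is exact.

\begin{theorem}
\label{thm:code}
Let $r\in[4,\infty]$, and suppose that $\{0,1\}^k$ contains $M$ words at pairwise Hamming distance at least $2H+1$. Then some $r$-robust algorithm has acceleration ratio at most $C(1/M,\zeta_{2,r})$.
\end{theorem}

\begin{proof}
Label the schedules of Theorem~\ref{thm:cyclic}, for $p=M$ and $q=1$, by the $M$ words. Ask for the bits of the label of the first schedule that serves $T$. Run the schedule whose label is nearest to the responses. It is always $r$-robust, and it is the intended one if there are at most $H$ errors.
\end{proof}

\subsection{Lower bound}
\label{sec:noisy-lower}

For each $T$, the responder can produce $V$ different strings, and all of them must lead to schedules that serve $T$. This gives~\cite[Theorem~13]{AAK} together with its extension to the robust model.

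\begin{theorem}
\label{thm:noisy}
Let $r\in[4,\infty]$. Every $r$-robust algorithm with $k$ queries and at most $H$ errors has acceleration ratio at least $C(1/L,\zeta_{2,r})$. In the standard model, this bound equals $\frac1L(1+L)^{1+1/L}$.
\end{theorem}

\begin{proof}
Let $c$ be the acceleration ratio, and fix a large $T$. For $E\subseteq\{1,\dots,k\}$ with $|E|\le H$, let $\sigma_E$ be the string received when exactly the queries numbered in $E$ are answered wrongly. If $E\ne E'$, consider the first position at which they differ. Up to that position the two runs agree, so they ask the same query there and receive opposite responses. Hence the $V$ strings $\sigma_E$ are distinct, and each $X_{\sigma_E}$ $c$-serves $T$. Apply Theorem~\ref{thm:cover} with $p=2^k$ and $q=V$. For $r=\infty$, Property~\ref{prop:C} gives the value $g_{1/L}(1+L)$.
\end{proof}

\subsection{Extensions and comparison of the bounds}

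Theorems~\ref{thm:code} and~\ref{thm:noisy} coincide, for every $r$, when $M=L$, that is, when the words form a perfect code. Examples are the repetition codes, with $k=2H+1$, and the Hamming codes, with $H=1$ and $k=2^m-1$ (see~\cite{MS}).

The lower bounds also hold for online bidding, and so include the bidding lower bound of~\cite{AK23}. A bidder with bids $X$ and target $u$ pays $S_j$, where $x_j$ is the first bid that is at least $u$. Now $S_j\le cu$ holds exactly when $\ell(X,cu)\ge u$, that is, when $X$ $c$-serves the time $cu$. An $r$-robust bidder satisfies $S_{i+1}\le rx_i$ for all large $i$, which is all that Lemma~\ref{lem:growth} uses.

\section{An application: Robust scheduling on faulty processors}
\label{sec:ft}

In the problem $\mathtt{RFT}(r,p,f)$ of~\cite{AAK}, each of $p$ processors runs a schedule, and an interruption is answered with the longest contract completed on a non-faulty processor. The ratio must be at most $r$ even if only one processor survives. Subject to this, one minimizes the ratio under at most $f<p$ faults. We recover~\cite[Theorem~14]{AAK}.

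\begin{theorem}
For $r\ge4$ and $0\le f<p$, the optimal acceleration ratio for $\mathtt{RFT}(r,p,f)$ is
\[
\min\left\{\frac{b^{p+f+1}}{b^p-1}\ :\ \zeta_{1,r}^{1/p}\le b\le\zeta_{2,r}^{1/p}\right\}.
\]
\end{theorem}

\begin{proof}
The constraint says that each of the $p$ schedules is $r$-robust. The ratio at time $T$ is at most $c$ under every choice of $f$ faults if and only if at least $f+1$ schedules $c$-serve $T$. Apply Theorems~\ref{thm:cover} and~\ref{thm:cyclic} with $q=f+1$, and use~\eqref{eq:form}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AAK} S.~Angelopoulos, D.~Ars\'enio, and S.~Kamali. Competitive sequencing with noisy advice. arXiv:2111.05281, 2021.

\bibitem{untrusted} S.~Angelopoulos, C.~D\"urr, S.~Jin, S.~Kamali, and M.~Renault. Online computation with untrusted advice. In {\em Proc.\ ITCS}, 2020.

\bibitem{AK21} S.~Angelopoulos and S.~Kamali. Contract scheduling with predictions. In {\em Proc.\ AAAI}, 2021. Journal version in {\em J.\ Artif.\ Intell.\ Res.}, 2023.

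\bibitem{AK23} S.~Angelopoulos and S.~Kamali. R\'enyi-Ulam games and online computation with imperfect advice. In {\em Proc.\ MFCS}, 2023. arXiv:2301.01631.

\bibitem{BBST} M.~Basiak, M.~Bienkowski, Y.~Shin, and A.~Tatarczuk. Pure tail constraints for online problems. arXiv:2609.35337, 2026.

\bibitem{Berlekamp} E.~R. Berlekamp. Block coding for the binary symmetric channel with noiseless, delayless feedback. In {\em Error Correcting Codes}. Wiley, 1968.

\bibitem{BPZF} D.~S. Bernstein, T.~J. Perkins, S.~Zilberstein, and L.~Finkelstein. Scheduling contract algorithms on multiple processors. In {\em Proc.\ AAAI}, pages 702--706, 2002.

\bibitem{survey} J.~Boyar, L.~M. Favrholdt, C.~Kudahl, K.~S. Larsen, and J.~W. Mikkelsen. Online algorithms with advice: A survey. {\em ACM Comput.\ Surv.}, 50(2), 2017.

\bibitem{CKNY} M.~Chrobak, C.~Kenyon, J.~Noga, and N.~E. Young. Incremental medians via online bidding. {\em Algorithmica}, 50(4), 2008.

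\bibitem{Gal} S.~Gal. A general search game. {\em Israel J.\ Math.}, 12, 1972.

\bibitem{KKLL} R.~Kraakman, B.~Krekelberg, A.~H.-H. Liu, and F.-H. Liu. A primal-dual approach to randomized online bidding with tail constraints. arXiv:2610.05580, 2026.

\bibitem{Krizanc} D.~Krizanc. A time-randomness trade-off for search on a line. arXiv:2612.17040, 2026.

\bibitem{KW} A.~Kupavskii and E.~Welzl. Lower bounds for searching robots, some faulty. In {\em Proc.\ PODC}, 2018. arXiv:1707.05077.

\bibitem{LAH} A.~L\'opez-Ortiz, S.~Angelopoulos, and A.~M. Hamel. Optimal scheduling of contract algorithms for anytime problem-solving. {\em J.\ Artif.\ Intell.\ Res.}, 51:533--554, 2014.

\bibitem{MS} F.~J. MacWilliams and N.~J.~A. Sloane. {\em The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{Rivest} R.~L. Rivest, A.~R. Meyer, D.~J. Kleitman, K.~Winklmann, and J.~Spencer. Coping with errors in binary search procedures. {\em J.\ Comput.\ Syst.\ Sci.}, 20(3), 1980.

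\bibitem{RZ} S.~J. Russell and S.~Zilberstein. Composing real-time systems. In {\em Proc.\ IJCAI}, 1991.

\bibitem{ST} D.~D. Sleator and R.~E. Tarjan. Amortized efficiency of list update and paging rules. {\em Commun.\ ACM}, 28(2), 1985.

\end{thebibliography}

\appendix

\section{A remark on the merged sequence}

We have not reproved the intermediate bound of~\cite[Lemma~2 and Theorem~12]{AAK}, which needs an additional hypothesis. Without faults, it states that $p$ parallel schedules have acceleration ratio at least $\alpha^{p+1}/(\alpha^p-1)$. Here $\alpha=\limsup_n a_n^{1/n}$, and $(a_n)$ is the sorted list of all their contract lengths.

Take the two schedules $(2^i)_{i\ge0}$ and $(1.1^i)_{i\ge0}$. The first alone guarantees ratio 4. On the other hand, $1/\ln\alpha=1/\ln2+1/\ln1.1$, so $1<\alpha<1.1$ and $\alpha^3/(\alpha^2-1)>1/0.21>4$.

The cause is that the proof in~\cite{AAK} first discards useless contracts. This changes $\alpha$, and it need not preserve the robustness of the individual schedules. The issue does not arise in Lemma~\ref{lem:share}, which applies to each schedule as it is given. Thus the three final results of~\cite{AAK} proved above hold exactly as stated there.

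\end{document}
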